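\documentclass{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\set}[2]{\left\{#1\mid\,#2\right\}}

\title{The Periods of Nonexpansive Maps on Max-plus Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the following theorem on the max-plus projective space, that is, on
the open simplex with $n$ vertices equipped with Hilbert's metric. If a
nonexpansive self-map of this space has a point of period $p$, then $p$ or
$p/2$ is an integer not exceeding $\binom{n}{\lfloor n/2\rfloor}$. This
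determines exactly the possible odd periods, and it gives the largest period
within a factor of two, whereas the earlier bounds were exponential in $n^2$.
We derive it by showing that every periodic orbit splits into at most two
parts, each of which consists of the extreme generators of a max-plus cone,
with pairwise incomparable sets of types.
\end{abstract}

\maketitle

\section{Introduction}
The {\em Hilbert projective distance} between two vectors $x,y\in\R^n$ is the
number
\[
d(x,y)=\max_i(x_i-y_i)-\min_i(x_i-y_i)\enspace .
\]
It comes from a norm on the quotient $\Pn$ of $\R^n$ by the constant vectors,
which is called the {\em max-plus projective space}. The logarithms of the
barycentric coordinates provide an isometry from the interior of a simplex with
$n$ vertices, with its Hilbert metric, onto $\Pn$. We assume throughout that
$n\geq 2$.

A map $f:\Pn\to\Pn$ is {\em nonexpansive} if $d(f(x),f(y))\leq d(x,y)$ for all
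$x,y$. A point $x$ has {\em period} $p$ if $p$ is the least positive integer
such that $f^p(x)=x$. A {\em max-plus cone} is a subset of
$(\R\cup\{-\infty\})^n$ which is stable under the entrywise maximum $\vee$ and
under the addition of a scalar to all the entries. For instance, the unit ball
of $\mathbb{P}_3$ is a hexagon, whose vertices are the non-constant vectors
with entries $0$ and $1$. The isometry $x\mapsto-(x_2,x_3,x_1)$ permutes these
six points cyclically. They are not all extreme in the cone they generate,
since $(1,1,0)=(1,0,0)\vee(0,1,0)$, but they become so if one keeps only every
second point.

Our purpose is to show that all periodic orbits behave in this way, and to
deduce how long they can be. This question lies at the meeting point of several
subjects.

In max-plus convexity, $d$ plays the role of the Euclidean distance: the
canonical projection onto a closed cone is nonexpansive and yields a nearest
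point~\cite{CGQ04}. The Minkowski theorem of Gaubert and Katz~\cite{GK07},
also obtained by Butkovi\v{c}, Schneider and Sergeev~\cite{BSS07}, shows that
such a cone is generated by its extreme rays. Its proof produces the extreme
generators as minimal elements among the vectors of the cone with a prescribed
$i$th entry. Each extreme generator thus carries a set of indices, its
{\em types}~\cite{AGG10}.

In the theory of discrete event systems, in optimal control and in zero-sum
games, one meets maps of $\R^n$ which preserve the order and commute with the
addition of constants~\cite{Gun03}. They are nonexpansive, and their periodic
orbits describe the asymptotic regimes. Gunawardena and Sparrow conjectured,
and Lemmens and Scheutzow~\cite{LS05} proved, that the largest period of such
a map is
\[
N(n):=\binom{n}{\lfloor n/2\rfloor}\enspace .
\]
Akian, Gaubert, Lemmens and Nussbaum~\cite{AGLN06} extended this study to order
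preserving subhomogeneous maps on polyhedral cones.

Nonlinear Perron--Frobenius theory~\cite{LN12} also deals with maps which are
merely nonexpansive. Since the norm of $\Pn$ is polyhedral, their bounded
orbits still converge to periodic orbits, see~\cite{Nus90}
and~\cite[Chapter~4]{LN12}.

We are concerned with the problem, stated by Lemmens and Nussbaum
in~\cite[\S4.1]{LN14}, of finding the optimal bound for the periods of
nonexpansive maps of the simplex. Lemmens~\cite{Lem11} showed that it is $6$
when $n=3$. For general $n$, the best estimate we know of is obtained by
embedding $\Pn$ in $\R^m$ with the sup-norm, where $m=n(n-1)/2$, and by
applying the bound $\max_k2^k\binom mk$ of~\cite{LS05}. It is exponential in
$n^2$, and it remains so if one uses instead the bound $2^m$ conjectured by
Nussbaum~\cite{Nus90}.

We show that the metric alone forces almost the same bound as the order:
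{\em a period is at most $N(n)$, unless it is even, in which case it is at most
$2N(n)$}. Since all the integers up to $N(n)$ are periods, this settles the
problem for odd periods, and shows that the largest period is of order
$2^n/\sqrt n$. The factor $2$ is needed when $n=3$. We do not determine the
exact largest even period for $n\geq4$.

The earlier methods cannot give this result. Those which apply without
monotonicity use only the fact that $f$ permutes the orbit isometrically, and
Example~\ref{ex-subset} exhibits a cyclic isometry of a subset of $\Pn$ with
$2^{n-1}$ points. One has to exploit the points lying outside the orbit.

We do so by means of the Fermat point of a triangle. It allows us to recover
from $d$ the asymmetric distance $\max_i(x_i-y_i)$, up to an exchange of $x$
and $y$ which may depend on the pair. A connectedness argument shows that these
exchanges are organized along the cosets of a subgroup
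(Proposition~\ref{prop-subgroup}). This leads to a representation of periodic
orbits by extreme generators (Theorem~\ref{th-structure}), from which we obtain
the bound on periods (Theorem~\ref{th-periods}) and its version for closed
cones (Corollary~\ref{cor-cones}).

\section{Preliminaries}
We collect here the notation and the auxiliary results. For $x,y\in\R^n$, let
\[
t(x,y):=\max_i(x_i-y_i),\qquad
\theta(x,y):=\tfrac12\bigl(t(x,y)-t(y,x)\bigr)\enspace ,
\]
so that $d(x,y)=t(x,y)+t(y,x)$ and $t=\frac12d+\theta$. Let $\arg(x,y)$ be the
set of indices attaining the maximum in $t(x,y)$. We also set
\begin{align*}
\omega(u,v,w)&:=\theta(u,v)+\theta(v,w)+\theta(w,u),\\
\gamma(u,v,w)&:=\tfrac12\bigl(d(u,v)+d(v,w)-d(u,w)\bigr),\\
\delta(u,v,w)&:=t(u,v)+t(v,w)-t(u,w)\geq0\enspace .
\end{align*}
Unlike $t$ and $\theta$, the objects $\arg$, $\omega$, $\gamma$ and $\delta$
depend only on the classes of their arguments in $\Pn$. The function $\omega$
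is alternating, and
\begin{equation}\label{e-defect}
\delta(u,v,w)=(\gamma+\omega)(u,v,w),\qquad
\delta(w,v,u)=(\gamma-\omega)(u,v,w)\enspace .
\end{equation}
For $S\subset\{1,\dots,n\}$, the vector $e_S$ has entries $1$ on $S$ and $0$
elsewhere. The word ``cone'' refers to max-plus cones, whereas ``convex''
keeps its ordinary meaning in the proofs.

\begin{definition}
A triple $(u,v,w)$ is {\em aligned} if $\delta(u,v,w)=0$. It is
{\em one-sided} if it is aligned and $(w,v,u)$ is not.
\end{definition}

Clearly, $(u,v,w)$ is aligned if, and only if, $\arg(u,v)$ meets $\arg(v,w)$,
and then $\arg(u,w)$ is the intersection of these two sets.
By~\eqref{e-defect}, $\omega$ does not vanish on a one-sided triple, and
$\gamma(u,v,w)=0$ means that both $(u,v,w)$ and $(w,v,u)$ are aligned.

\begin{definition}[Types]
Let $B$ be a finite subset of $\Pn$, and let $C$ be the cone generated by
representatives of its points. We say that $a\in B$ is of {\em type} $i$ if it
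is a minimal element of $\set{u\in C}{u_i=a_i}$. The set of types of $a$ is
denoted by $I_B(a)$.
\end{definition}

As in the proof of~\cite[Theorem~3.1]{GK07}, a point $a$ which has a type $i$
is an extreme generator of $C$: if $a=y\vee y'$ with $y,y'\in C$, one of these
two vectors has $i$th entry $a_i$, and so it is equal to $a$. The next
description of types is well known, see~\cite{BSS07}.

\begin{lemma}\label{lem-types}
We have $i\in I_B(a)$ if, and only if, $i\notin\arg(c,a)$ for all
$c\in B\setminus\{a\}$.
\end{lemma}
\begin{proof}
If $i\in\arg(c,a)$ with $c\neq a$, the vector $c-t(c,a)$ belongs to $C$, lies
below $a$, differs from $a$ and has $i$th entry $a_i$. Conversely, assume that
there is no such $c$, and let $u\in C$ satisfy $u\leq a$ and $u_i=a_i$. The
vector $u$ is a maximum of terms $\lambda+c$ with $c\in B$, one of which has
$i$th entry $a_i$. For this term $i\in\arg(c,a)$. Hence $c=a$ and $\lambda=0$,
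so that $u=a$.
\end{proof}

The following formula shows that $|\omega|$ is a metric quantity. It is a
three-point instance of linear programming duality for the tropical
Fermat--Weber problem, a problem studied in~\cite{LY18}. We prove it directly.

\begin{lemma}\label{lem-fermat}
For all $x,y,w\in\Pn$,
\[
\min_{v\in\Pn}\bigl(d(v,x)+d(v,y)+d(v,w)\bigr)
=\tfrac12\bigl(d(x,y)+d(y,w)+d(w,x)\bigr)+|\omega(x,y,w)| .
\]
\end{lemma}
\begin{proof}
After exchanging $x$ and $y$ if necessary, we have
$\omega:=\omega(x,y,w)\geq0$. The right-hand side is then
$t(x,y)+t(y,w)+t(w,x)$. Inserting $v$ in each of these terms by the triangle
inequality, we see that it is a lower bound for the left-hand side.

Choose representatives such that $\theta(x,w)=\theta(y,w)=0$, so that
$\theta(x,y)=\omega$. Let $r_x,r_y,r_w\geq0$ be defined by
$d(x,y)=r_x+r_y$, $d(y,w)=r_y+r_w$ and $d(w,x)=r_w+r_x$. Set
$\lambda_x=r_x/2+\omega$, $\lambda_y=r_y/2$ and $\lambda_w=r_w/2$. Then
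$t(u,u')\leq\lambda_u+r_{u'}/2$ for all $u,u'\in\{x,y,w\}$. Therefore, the
vector
\[
v=(x-\lambda_x)\vee(y-\lambda_y)\vee(w-\lambda_w)
\]
satisfies $t(u,v)\leq\lambda_u$ and $t(v,u)\leq r_u/2$ for $u\in\{x,y,w\}$. The
sum of its three distances is at most $r_x+r_y+r_w+\omega$, as required.
\end{proof}

In the rest of this section, $f:\Pn\to\Pn$ is nonexpansive, $A$ is a periodic
orbit of $f$ with $p\geq2$ points, and $E$ is the set of fixed points of $f^p$.
The group $G:=\Z/p\Z$ acts on $E$ by the powers of $f$. The retraction in the
next lemma is a special case of a theorem of Bruck~\cite{Bru73}.

\begin{lemma}\label{lem-retract}
The map $f$ has a fixed point. There is a nonexpansive retraction $R$ of $\Pn$
onto $E$, and so $E$ is connected. The action of $G$ on $E$ preserves $d$ and
$|\omega|$.
\end{lemma}
\begin{proof}
The points whose distance to every point of $A$ is at most the diameter of $A$
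form a non-empty compact convex set invariant under $f$. It contains a fixed
point by Brouwer's theorem.

For $0<\lambda<1$, let $R_\lambda(x)$ be the fixed point of the contraction
$y\mapsto(1-\lambda)x+\lambda f^p(y)$. The map $R_\lambda$ is nonexpansive and
fixes every point of $E$. By the Arzel\`a--Ascoli theorem, $R_\lambda$
converges pointwise to a nonexpansive map $R$ along some sequence
$\lambda\to1$. In the limit $R(x)=f^p(R(x))$, so $R$ is a retraction onto $E$.

Applying $f$ increases neither the distances nor the minimum in
Lemma~\ref{lem-fermat}. Since $f^p$ is the identity on $E$, both are preserved
on $E$, and hence so is $|\omega|$.
\end{proof}

We fix a vector $z$ representing a fixed point of $f$. From now on, {\em each
point of $\Pn$ is represented by the unique vector $x$ such that
$\theta(x,z)=0$}. Then $\theta(x,y)=\omega(x,y,z)$. So $\theta$ is continuous
on $\Pn\times\Pn$, and the action of $G$ on $E$ preserves $|\theta|$. Moreover,
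$t(a,z)=t(z,a)=d(a,z)/2$ does not depend on $a\in A$. It follows that, for
$a,b\in A$,
\begin{equation}\label{e-sphere}
\delta(a,b,z)=\delta(z,a,b)=t(a,b)\geq0\enspace .
\end{equation}

We now study the signs which appear when $G$ acts on $\theta$. Given $k\in G$,
we say that a pair $xy$ of points of $E$ is {\em red} if
$\theta(f^k(x),f^k(y))=\theta(x,y)\neq0$, and that it is {\em blue} if
$\theta(f^k(x),f^k(y))=-\theta(x,y)\neq0$. Every pair with $\theta(x,y)\neq0$
has one of these colours, and having a given colour is an open condition.

\begin{lemma}\label{lem-triangle}
If $xy$ is the only red side, or the only blue side, of a triangle $xyw$ of
$E$, then $\theta(w,x)=\theta(w,y)$.
\end{lemma}
\begin{proof}
Write $\omega(x,y,w)=\alpha+\beta$, where $\alpha$ is the contribution of the
red sides and $\beta$ that of the blue sides. The invariance of $|\omega|$
gives $|\alpha+\beta|=|\alpha-\beta|$, so $\alpha\beta=0$. By assumption, one
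of these two numbers is $\theta(x,y)\neq0$, and the other one is
$\theta(y,w)+\theta(w,x)$.
\end{proof}

The first half of the next proof is a graph-theoretic argument of a kind going
back to Gallai~\cite{Gal67} and Seinsche~\cite{Sei74}. The second half is where
the connectedness of $E$ is used.

\begin{lemma}\label{lem-colours}
No finite subset of $E$ with at least two points is connected both by its red
pairs and by its blue pairs.
\end{lemma}
\begin{proof}
Let $F$ be a counter-example of least cardinality, and let $x\in F$. Since $F$
has at least three points, $F\setminus\{x\}$ is disconnected in one colour,
say red. By Lemma~\ref{lem-triangle}, $\theta$ is constant on $C\times C'$
whenever $C,C'$ are distinct red components of $F\setminus\{x\}$.

The point $x$ has a red neighbour in each of these components. It also has a
blue neighbour $v_0$. Let $C$ be the component of $v_0$, and let $w$ be a red
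neighbour of $x$ in another component $C'$. Lemma~\ref{lem-triangle} gives
$\theta(v_0,w)=\theta(v_0,x)\neq0$, so all the pairs of $C\times C'$ are blue.
On a red path of $C$ from a red neighbour of $x$ to $v_0$, we find a red pair
$uv$ such that $xu$ is red and $xv$ is not. Then
$\theta(v,x)=\theta(v,w)\neq0$ by the same lemma. Thus, $vu,ux,xw$ are red and
$vx,vw,uw$ are blue.

Consider the set
\[
V:=\set{y\in E}{yu\text{ is red, }yx\text{ and }yw\text{ are blue}}\enspace .
\]
It is open in $E$, it contains $v$, and it does not contain $u$. For $y\in V$,
Lemma~\ref{lem-triangle} applied to the triangles $yux$, $yuw$ and $yxw$ yields
\[
\theta(y,u)=\theta(x,u),\qquad \theta(y,x)=\theta(y,w)=\theta(u,w)\enspace .
\]
These values are non-zero and independent of $y$, so the three colours persist
at every limit point of $V$. Hence $V$ is also closed, which contradicts the
connectedness of $E$.
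\end{proof}

\begin{definition}
Let $a,b$ be distinct points of $A$. We say that $b$ is {\em inert} at $a$ if
$\theta(\cdot,b)$ is constant on a neighbourhood of $a$ in $E$.
\end{definition}

By continuity, it is equivalent to require $|\theta(\cdot,b)|$ to be constant
near $a$. So this notion is invariant under $G$.

\begin{lemma}\label{lem-inert}
Let $a,b,c\in A$, with $b$ inert at $a$.
\begin{enumerate}
\item[(i)] We have $t(a,b)>0$ and $t(b,a)>0$.
\item[(ii)] If $t(a,c)>0$ and $t(c,a)>0$, in particular if $c$ is inert at $a$,
then neither $(c,a,b)$ nor $(b,a,c)$ is one-sided.
\end{enumerate}
\end{lemma}
\begin{proof}
Changing every vector into its opposite, and $f$ into $x\mapsto-f(-x)$,
exchanges the two arguments of $t$. So it suffices to treat $t(b,a)$ in (i) and
$(c,a,b)$ in (ii). Write $\Delta_w(y):=d(y,w)-d(a,w)$. For $y\in E$ near $a$
and $w\in\{b,z\}$, we have $\theta(y,w)=\theta(a,w)$, that is,
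\begin{equation}\label{e-inert}
t(y,w)-t(a,w)=t(w,y)-t(w,a)=\tfrac12\Delta_w(y)\enspace .
\end{equation}
Note also that $d(R(y),w)\leq d(y,w)$ for all $y\in\Pn$ and $w\in E$.

(i) Assume that $t(b,a)=0$, so that $\delta(b,a,z)=0$ by~\eqref{e-sphere}. For
$y\in E$ near $a$, \eqref{e-inert} gives
$\Delta_b(y)+\Delta_z(y)=2\delta(b,y,z)\geq0$. Using $R$, we see that
$\Delta_b+\Delta_z\geq0$ on a neighbourhood of $a$ in $\Pn$, and then
everywhere by convexity. However, $\Delta_b(b)+\Delta_z(b)=-d(a,b)<0$.

(ii) Assume that $(c,a,b)$ is one-sided. For $y\in E$ near $a$, the triangle
inequality and~\eqref{e-inert} give
\begin{align*}
t(c,y)&\geq t(c,b)-t(y,b)=t(c,a)-\tfrac12\Delta_b(y),\\
t(y,a)&\geq t(z,a)-t(z,y)=-\tfrac12\Delta_z(y),\\
t(a,y)+t(y,c)&\geq t(a,c)\enspace .
\end{align*}
Adding these inequalities, we get
\begin{equation}\label{e-min}
d(y,a)+\Delta_c(y)+\tfrac12\bigl(\Delta_b(y)+\Delta_z(y)\bigr)\geq0\enspace .
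\end{equation}
Using $R$ again, \eqref{e-min} holds for all $y\in\Pn$ near $a$.

Let $S:=\arg(b,a)\cup\arg(c,a)\cup\arg(z,a)$, and let $y$ be the class of
$a+\epsilon e_S$, with $\epsilon>0$ small. Then $d(y,a)\leq\epsilon$. For
$w\in\{b,c,z\}$, the number $\Delta_w(y)$ is $0$ if $S$ meets $\arg(a,w)$, and
$-\epsilon$ otherwise. The set $S$ does not meet $\arg(a,c)$, because
$(b,a,c)$ is not aligned, $c\neq a$, and $\delta(z,a,c)=t(a,c)>0$. It does not
meet $\arg(a,z)$, because $\delta(b,a,z)=t(b,a)>0$, $\delta(c,a,z)=t(c,a)>0$,
and $z\neq a$. So the left-hand side of~\eqref{e-min} is at most
$-\epsilon/2$, a contradiction.
\end{proof}

The next proposition is the central step. Given $a^0\in A$, we write
$a^g:=f^g(a^0)$ for $g\in G$.

\begin{proposition}\label{prop-subgroup}
Assume that $a^0$ is the middle point of a one-sided triple of $A$. Then there
are a subgroup $H$ of $G$ and a map $s:G\to\{\pm1\}$ with the following
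properties.
\begin{enumerate}
\item[(i)] If $w-u\notin H$, then $a^w$ is inert at $a^u$, and
$\theta(a^{u+h},a^w)=\theta(a^u,a^w)$ for all $h\in H$.
\item[(ii)] For all $u\in G$ and $h\in H$,
\[
\theta(a^u,a^{u+h})=s(u)\,\theta(a^0,a^h)\quad\text{and}\quad
s(u+h)=s(u)s(h)\enspace .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We first enlarge the orbit by finitely many nearby points. The function
$\theta$ is not identically zero on $A\times A$; let $2\mu$ be the least
non-zero value of $|\theta|$ there. Choose a neighbourhood $U$ of $a^0$ in $E$
such that
\begin{equation}\label{e-close}
|\theta(f^g(y),f^h(y'))-\theta(a^g,a^h)|<\mu
\quad\text{for all }y,y'\in U\text{ and }g,h\in G .
\end{equation}
Let $Y_0\subset U$ be a finite set containing $a^0$ and, for each
$b\in A\setminus\{a^0\}$ which is not inert at $a^0$, a point $y$ with
$|\theta(y,b)|\neq|\theta(a^0,b)|$. Set $Y_g:=f^g(Y_0)$ and
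$X:=\bigcup_{g\in G}Y_g$.

Call a subset $L$ of $X$ a {\em module} if $\theta(w,\cdot)$ is constant on $L$
for every $w\in X\setminus L$. Call it a {\em weak module} if, for all
$w\in X\setminus L$ and $y,y'\in L$,
\begin{equation}\label{e-weak}
|\theta(w,y)|=|\theta(w,y')|\quad\text{and}\quad
|\omega(w,y,y')|=|\theta(y,y')|\enspace .
\end{equation}
Modules are weak modules. The family of weak modules contains $X$, and it is
stable under intersection and under the action of $G$. Let $M_g$ be the
smallest weak module containing $Y_g$. Then $M_g=f^g(M_0)$, and we define the
subgroup
\[
H:=\set{g\in G}{M_g=M_0}\enspace .
\]
By the choice of $Y_0$, every point of $A\setminus M_0$ is inert at $a^0$.

{\em Step 1: there is $h_0\in H$ such that $\theta(a^0,a^{h_0})\neq0$.}
Let $(c,a^0,b)$ be one-sided. By Lemma~\ref{lem-inert}, at least one of $b,c$
lies in $M_0$. We have $\omega(c,a^0,b)\neq0$. From the definition of $\omega$
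if both points lie in $M_0$, and from~\eqref{e-weak} otherwise, we obtain
$a^g,a^h\in M_0$ with $\theta(a^g,a^h)\neq0$. Every $w\in Y_g$ satisfies
$|\theta(w,a^g)|<\mu<|\theta(w,a^h)|$, and so it belongs to $M_0$. Thus
$M_g\subset M_0$, with equality since the cardinalities agree. In the same way
$M_h=M_0$, and we can take $h_0=h-g$.

{\em Step 2: no $M_g$ can be partitioned into non-empty sets $L,L'$ such that
$\theta$ is constant on $L\times L'$.} Otherwise, $L$ and $L'$ are weak
modules. By minimality, neither contains $Y_g$, so there are
$y\in L\cap Y_g$ and $y'\in L'\cap Y_g$. By~\eqref{e-close}, the constant has
modulus less than $\mu$. On the other hand, $w:=a^{g+h_0}$ belongs to
$M_{g+h_0}=M_g$, hence to $L$ or $L'$, and both $|\theta(w,y)|$ and
$|\theta(w,y')|$ exceed $\mu$. This is a contradiction.

{\em Step 3: each $M_g$ is a module.} For $w\in X\setminus M_g$, the function
$|\theta(w,\cdot)|$ has a constant value $\lambda$ on $M_g$. Assume that
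$\lambda>0$, and let $L$ and $L'$ be the subsets of $M_g$ on which
$\theta(w,\cdot)$ equals $\lambda$ and $-\lambda$, respectively. For $y\in L$
and $y'\in L'$, \eqref{e-weak} reads $|2\lambda+\theta(y,y')|=|\theta(y,y')|$,
so that $\theta(y,y')=-\lambda$. By Step~2, $L$ or $L'$ is empty.

{\em Step 4: two sets $M_g$ and $M_h$ are equal or disjoint.} If not, the sets
$L:=M_g\setminus M_h$ and $L':=M_g\cap M_h$ are non-empty, and there is a point
$w\in M_h\setminus M_g$. For $y\in L$ and $y'\in L'$, we have
$\theta(y,y')=\theta(y,w)$ because $M_h$ is a module. This value is independent
of $y$ because $M_g$ is a module, which contradicts Step~2.

It follows that $a^w\in M_u$ if, and only if, $w-u\in H$. Property (i) now
results from Step~3 and from the invariance of inertness under $G$.

{\em Step 5: proof of {\rm(ii)}.} Fix $k\in G$ and use the corresponding
colours. Suppose that both colours occur among the pairs $a^ga^h$ with
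$g,h\in H$. By Lemma~\ref{lem-colours}, $M_0$ is disconnected in one colour,
say blue. Take a blue pair $a^ga^h$ with $g,h\in H$, and let $L$ be the blue
component of $a^h$ in $M_0$. By~\eqref{e-close}, $ya^h$ is blue for all
$y\in Y_g$, so $Y_g\subset L$. By Lemma~\ref{lem-triangle}, $\theta(w,\cdot)$
is constant on $L$ for $w\in M_0\setminus L$, and by Step~3 the same holds for
$w\in X\setminus M_0$. So $L$ is a module which contains $Y_g$ and is strictly
smaller than $M_0=M_g$. This is impossible.

Hence, there is a sign $s(k)$ such that
$\theta(a^{g+k},a^{h+k})=s(k)\theta(a^g,a^h)$ for all $g,h\in H$. It is unique
by Step~1. Taking $g=0$ gives the first identity in (ii). The second one is
obtained by translating first by an element of $H$ and then by $u$.
\end{proof}

In the next lemma and in the proof of Theorem~\ref{th-structure}, we identify
$a^g$ with $g$. Sums and differences of points of $A$ are thus taken in $G$.
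The lemma is an adaptation of the antichain argument of Lemmens and
Scheutzow~\cite{LS05}, which corresponds to the case where $t(u,v)$ is a
function of $v-u$.

\begin{lemma}\label{lem-antichain}
Let $B\subset A$. Assume that for each $a\in B$ there is a map $T:G\to\R$ such
that, for all distinct $u,v\in B$ with $a\in\{u,v\}$ and for all $w\in A$,
\begin{enumerate}
\item[(i)] $T(v-u)>0$;
\item[(ii)] the number $D(u,v,w):=T(v-u)+T(w-v)-T(w-u)$ is non-negative, and it
is zero if, and only if, $(u,v,w)$ is aligned.
\end{enumerate}
Then $I_B(a)\not\subset I_B(b)$ for all distinct $a,b\in B$.
\end{lemma}
\begin{proof}
Let $T$ be the map associated with $a$. Among the points $w\in A$ such that
$(a,b,w)$ is aligned, which include $b$, choose one maximizing $T(w-a)$. Take
$i\in\arg(a,w)$. Then $i\in\arg(a,b)$, and so $i\notin I_B(b)$ by
Lemma~\ref{lem-types}.

We claim that $i\in I_B(a)$. If not, $i\in\arg(c,a)$ for some
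$c\in B\setminus\{a\}$, and $(c,a,w)$ is aligned. With $g:=a-c$, $h:=b-a$ and
$k:=w-b$, the two alignments give
\[
T(g+h+k)=T(g)+T(h+k)=T(g)+T(h)+T(k)\enspace .
\]
Applying (ii) to $(a,b,w+g)$ and to $(c,a,a+k)$, we also have
\[
T(g+h+k)\leq T(h)+T(g+k)\leq T(h)+T(g)+T(k)\enspace .
\]
So equality holds throughout, and $(a,b,w+g)$ is aligned. Since
$T(w+g-a)=T(g)+T(w-a)>T(w-a)$, this contradicts the choice of $w$.
\end{proof}

\section{Representation of periodic orbits by extreme generators, and bounds
on their periods}

We are now in a position to establish the results announced in the
introduction.

\begin{theorem}\label{th-structure}
Let $A$ be a periodic orbit of a nonexpansive map $f:\Pn\to\Pn$. Then $A$ has a
partition into one set, or into two sets of the same cardinality, such that
each part $B$ has the following property: every point of $B$ is an extreme
generator of the cone generated by $B$, and $I_B(a)\not\subset I_B(b)$ for all
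distinct $a,b\in B$.
\end{theorem}
\begin{proof}
The assertion is trivial for a part with one point. For a larger part, the
non-inclusions imply that every point has a type, and so is extreme. Hence we
may assume that $p=|A|\geq2$, and it suffices to verify the assumption of
Lemma~\ref{lem-antichain}.

If $A$ contains no one-sided triple, take $B=A$ and
$T(g)=\frac12d(a^0,a^g)$. Then $D=\gamma$, which vanishes exactly on the
aligned triples of $A$.

Otherwise, number the orbit so that Proposition~\ref{prop-subgroup} applies,
and let $H$ and $s$ be as in that proposition. Given $a\in A$, define
\[
T(g):=\begin{cases}
\frac12d(a^0,a^g)+s(a)\,\theta(a^0,a^g)&\text{if }g\in H,\\[2pt]
\frac12d(a^0,a^g)&\text{if }g\notin H.
\end{cases}
\]
Say that a pair $(u,v)$ of points of $A$ is {\em internal} if $v-u\in H$. By
Proposition~\ref{prop-subgroup}(ii),
\begin{equation}\label{e-T}
T(v-u)=\begin{cases}
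\frac12d(u,v)+s(a)s(u)\,\theta(u,v)&\text{if $(u,v)$ is internal},\\[2pt]
\frac12d(u,v)&\text{otherwise}.
\end{cases}
\end{equation}
We make three observations.

(a) If $(u,v)$ is internal, $u\neq v$ and $s(u)=s(v)$, then $t(u,v)>0$. Indeed,
$g:=v-u$ satisfies $s(g)=1$, so the $p$ numbers $t(u+jg,u+(j+1)g)$, for
$0\leq j<p$, are equal. Their sum is at least $t(u,v)+t(v,u)>0$.

(b) If $u,v,w$ lie in three distinct cosets of $H$, then
$D(u,v,w)=\gamma(u,v,w)$. Both $u$ and $w$ are inert at $v$, so $(u,v,w)$ is
not one-sided, by Lemma~\ref{lem-inert}. Hence condition (ii) of
Lemma~\ref{lem-antichain} holds for this triple.

(c) If $u,v,w$ lie in at most two cosets, the non-internal pairs cancel out in
$\omega(u,v,w)=\theta(u,v)+\theta(v,w)-\theta(u,w)$, by
Proposition~\ref{prop-subgroup}(i).

Assume first that $s$ is not constant on $H$. Then the two sets on which $s$ is
$1$ and $-1$ have the same cardinality. Let $B$ be one of them, and let
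$a,u,v\in B$ with $u\neq v$. Since $s(u)=s(v)=s(a)$, it follows from
\eqref{e-T} and (a) that $T(v-u)>0$. In case (c), \eqref{e-T} shows that
$D(u,v,w)=(\gamma+\omega)(u,v,w)=\delta(u,v,w)$. Together with (b), this gives
the assumption of Lemma~\ref{lem-antichain}.

Assume now that $s$ is constant on $H$, and so on each coset, and take $B=A$.
By (a) and Lemma~\ref{lem-inert}(i), $t$ is positive on all pairs of distinct
points of $A$. Let $u\neq v$ with $a\in\{u,v\}$. By~\eqref{e-T}, $T(v-u)$ is
$t(u,v)$ or $\frac12d(u,v)$, so it is positive. Condition (ii) is obvious when
$w=v$, and it was checked in (b) for three distinct cosets. If $u,v,w$ lie in a
single coset, this is the coset of $a$, and $D(u,v,w)=\delta(u,v,w)$. There
remains the case of exactly two cosets, with $w\neq v$. Then exactly one of the
three pairs is internal, so by (c) and~\eqref{e-T},
\[
D(u,v,w)=(\gamma\pm\omega)(u,v,w)\in\{\delta(u,v,w),\delta(w,v,u)\}\enspace .
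\]
At least one of $u,w$ is inert at $v$. By Lemma~\ref{lem-inert}(ii), the two
non-negative numbers $\delta(u,v,w)$ and $\delta(w,v,u)$ are both zero or both
positive. This proves condition (ii).
\end{proof}

\begin{theorem}[Periods in the max-plus projective space]\label{th-periods}
Let $p$ be the period of a periodic point of a nonexpansive map
$f:\Pn\to\Pn$. Then,
\[
p\leq\binom{n}{\lfloor n/2\rfloor},\qquad\text{or}\qquad
p\text{ is even and }p\leq2\binom{n}{\lfloor n/2\rfloor}\enspace .
\]
Conversely, every positive integer $p\leq\binom{n}{\lfloor n/2\rfloor}$ is such
a period.
\end{theorem}
\begin{proof}
By Sperner's theorem, a family of pairwise incomparable subsets of
$\{1,\dots,n\}$ has at most $N(n)$ members. So each part in
Theorem~\ref{th-structure} has at most $N(n)$ points.

The converse is the known lower bound for order preserving maps,
see~\cite{Gun03,LS05}. We recall a construction. Choose distinct sets $S_j$ of
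cardinality $\lfloor n/2\rfloor$, indexed by $j\in\Z/p\Z$, and put
$v^j:=e_{S_j}$. The max-plus linear combination
\[
f(x):=\bigvee_j\bigl(v^{j+1}-t(v^j,x)\bigr)
\]
preserves the order and commutes with the addition of constants. Hence
$t(f(x),f(y))\leq t(x,y)$, and $f$ induces a nonexpansive map of $\Pn$. Since
$t(v^j,v^l)=1$ for $j\neq l$, we have $f(v^l)=v^{l+1}$.
\end{proof}

The theorem carries over to maps which are only defined on a max-plus convex
subset of $\Pn$.

\begin{corollary}\label{cor-cones}
Let $C\subset(\R\cup\{-\infty\})^n$ be a closed cone, let $X$ be the image of
$C\cap\R^n$ in $\Pn$, and let $f:X\to X$ be nonexpansive. Then every bounded
orbit of $f$ converges to a periodic orbit, whose period satisfies the bound of
Theorem~\ref{th-periods}.
\end{corollary}
\begin{proof}
We may assume that $X$ is non-empty. For $x\in\R^n$, the set
$\set{u\in C}{u\leq x}$ is compact, is stable under $\vee$, and contains a
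vector with finite entries. So it has a greatest element $\pi(x)\in\R^n$. The
map $\pi$ preserves the order and commutes with the addition of constants, and
so it induces a nonexpansive retraction of $\Pn$ onto $X$. The map $f\circ\pi$
is a nonexpansive extension of $f$ to $\Pn$. In a finite-dimensional space with
a polyhedral norm, every bounded orbit of a nonexpansive self-map converges to
a periodic orbit~\cite[Chapter~4]{LN12}. This orbit lies in the closed set $X$,
and Theorem~\ref{th-periods} applies to it.
\end{proof}

The next two examples show that even periods can exceed $N(n)$.

\begin{example}
Let $n\geq3$, and let $S_j$, for $j\in\Z/2n\Z$, be the cyclic sequence
\[
\{1\},\{1,2\},\{2\},\{2,3\},\dots,\{n\},\{n,1\}\enspace .
\]
For $v^j:=e_{S_j}$, the number $t(v^l,v^j)$ is $0$ if $S_l\subset S_j$, and $1$
otherwise. Therefore, $t(v^l,v^j)=t(v^{j+1},v^{l+1})$. It follows that the map
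\[
f(x):=\bigvee_j\bigl(v^{j+1}-t(x,v^j)\bigr)
\]
sends $v^l$ to $v^{l+1}$. It satisfies $t(f(x),f(y))\leq t(y,x)$, and so it
induces a nonexpansive map of $\Pn$ with a point of period $2n$. For $n=4$,
this gives the period $8>N(4)$. For $n=3$, the bound $2N(n)$ is attained, and
the possible periods are exactly $1,2,3,4$ and $6$. In particular, we recover
the bound of Lemmens~\cite{Lem11}.
\end{example}

\begin{example}
For $n\geq3$, every even integer $2q$ with $1\leq q\leq N(n-1)$ is a period.
Note that $2N(n-1)=(1+1/n)N(n)$ when $n$ is odd.

To see this, take distinct subsets $S_1,\dots,S_q$ of $\{1,\dots,n-1\}$, of
cardinality $\lfloor(n-1)/2\rfloor$, and let $S_j'$ be the complement of $S_j$
in $\{1,\dots,n-1\}$. Denote by $[\alpha,\beta,\eta]_j$ the class of the vector
equal to $\alpha$ on $S_j$, to $\beta$ at the index $n$, and to $\eta$ on
$S'_j$. Given $x$, set $m_j:=\min_{i\in S_j}x_i$ and
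$l_j:=\max_{i\in S_j'}x_i$. Since the sets $S_j$ are incomparable, $m_j>l_j$
holds for at most one $j$. If there is none, let $f(x)$ be the class of $0$.
Otherwise, let $c_j$ be the median of $l_j$, $x_n$ and $m_j$, and put
\[
f(x):=[m_j,c_j,l_j]_{j+1}\ \text{ if }j<q,\qquad
f(x):=[-l_q,-c_q,-m_q]_1\ \text{ if }j=q\enspace .
\]
Up to a global sign, each formula preserves the order and commutes with the
addition of constants, so it is nonexpansive. It gives the class of $0$ when
$m_j=l_j$. Every segment splits into finitely many closed pieces, on each of
which a single formula applies. Hence $f$ is nonexpansive. The orbit of
$e_{S_1}$ runs through the $q$ points $e_{S_j}$ and then through the $q$ points
$e_{S_j\cup\{n\}}$.
\end{example}

We end with a counter-example, showing that Theorem~\ref{th-periods} fails for
maps defined on an arbitrary subset of $\Pn$.

\begin{example}\label{ex-subset}
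With each $\sigma\in\{0,1\}^{n-1}$ associate the vector $x^\sigma$ given by
\[
x^\sigma_r:=4^{-r}\sigma_r+\frac12\sum_{j<r}4^{-j}\sigma_j
\quad(1\leq r<n),\qquad x^\sigma_n:=0\enspace .
\]
Suppose that $\sigma$ and $\tau$ first differ at the index $r$, with
$\sigma_r=1$. All the entries of $x^\sigma-x^\tau$ lie between $0$ and
$4^{-r}$, and these values are attained at the indices $n$ and $r$. So
$d(x^\sigma,x^\tau)=4^{-r}$. Read $\sigma$ as the binary expansion of an
integer modulo $2^{n-1}$, with least significant digit $\sigma_1$. Adding $1$
preserves the first index at which two expansions differ, and so it defines an
isometry which permutes the $2^{n-1}$ points $x^\sigma$ cyclically. For
$n\geq9$, we have $2^{n-1}>2N(n)$. By Theorem~\ref{th-periods}, this isometry
then has no nonexpansive extension to $\Pn$.
\end{example}

\end{document}
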